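\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnd}{\R^{n\times d}}
\newcommand{\hRnd}{\widehat{\Rnd}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\srt}{{\downarrow}}

\title[Permutation Invariant Representations]{Permutation Invariant Representations: A Short Proof of the Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short and complete proof of the theorem of Balan, Haghani and Singh on Euclidean embeddings of matrices modulo row permutations. The difficult assertion of that theorem is that the sorting based embedding is bi-Lipschitz whenever it is injective. Earlier proofs use compactness and local analysis, or a subdivision into polytopes. Here the assertion follows from one orthogonal projection and the triangle inequality. The same argument produces an explicit lower Lipschitz constant for every injective sorting based embedding.
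\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A graph neural network assigns a feature vector to each node, and its final prediction should not depend on how the nodes were numbered. If the $n$ feature vectors are the rows of a matrix $X\in\Rnd$, renumbering replaces $X$ by $\Pi X$, where $\Pi$ belongs to the group $\Sn$ of $n\times n$ permutation matrices. We write $X\sim\Pi X$, and we call a map \emph{invariant} if it is constant on these equivalence classes. The quotient $\hRnd=\Rnd/\!\sim$ carries the metric induced by
\[
\dd(X,Y)=\min_{\Pi\in\Sn}\norm{X-\Pi Y},
\]
where the norm is the Frobenius norm. An invariant map $\beta$ induces a map $\hat\beta$ on $\hRnd$.

\begin{prob}\label{prob1}
For $n,d\geq1$, find an invariant map $\beta$ from $\Rnd$ to a Euclidean space such that $\hat\beta$ is bi-Lipschitz. That is, for some constants $0<a_0\leq b_0$,
\begin{equation}\label{eq:bilip}
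a_0\,\dd(X,Y)\leq\norm{\beta(X)-\beta(Y)}\leq b_0\,\dd(X,Y)\qquad\text{for all }X,Y\in\Rnd .
\end{equation}
\end{prob}

For $d=1$ there are two natural invariants of a vector $x\in\R^n$. One is the polynomial whose roots are the entries of $x$. The other is the vector $\srt x$ of those entries in decreasing order. Balan, Haghani and Singh \cite{BHS} extended both to every $d$. Their extension of sorting depends on a matrix $A=[a_1|\cdots|a_D]\in\R^{d\times D}$, called a \emph{key}:
\[
\beta_A:\Rnd\to\R^{n\times D},\qquad \beta_A(X)=\big[\,\srt(Xa_1)\,\big|\cdots\big|\,\srt(Xa_D)\,\big].
\]
This map is invariant. The key is \emph{universal} if $\hat\beta_A$ is injective, and it is \emph{full spark} if any $d$ of its columns are linearly independent. Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.2]{BHS}}]\label{t1}
Let $n,d\geq1$.
\begin{enumerate}
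\item (Polynomial Embedding) Let $m=\binom{n+d}{d}$. The two maps $\alpha_1,\alpha_2$ defined in \eqref{eq:alpha} induce injective Lipschitz maps $\hRnd\to\R^m$.
\item (Sorting based Embedding) There are bi-Lipschitz maps $\hRnd\to\R^{2nd}$ of the form $B\circ\hat\beta_A$ with $B$ linear. More precisely:
\begin{enumerate}
\item If $D=1+(d-1)n!$ and $A$ is full spark, then $\hat\beta_A$ is bi-Lipschitz, with lower constant $\min_{J\subset[D],\,|J|=d}s_d(A[J])$.
\item If $A$ is any universal key, then $\hat\beta_A$ is bi-Lipschitz, with upper constant $s_1(A)$.
\item If $A$ is any universal key, then almost every linear map $B:\R^{n\times D}\to\R^{2nd}$ has full rank and is bi-Lipschitz on the range of $\beta_A$. For such $B$, the map $B\circ\hat\beta_A$ is bi-Lipschitz.
\end{enumerate}
\end{enumerate}
\end{thm}

The difficulty lies in the lower bound of part (2.b), and our argument for it is as follows. The difference $\beta_A(X)-\beta_A(Y)$ equals $L(X,Y)$ for one of finitely many linear maps $L$. If the key is universal, the \emph{entire kernel} of $L$ consists of equivalent pairs. So $\dd(X,Y)$ is at most $\sqrt2$ times the distance from $(X,Y)$ to that kernel, and this distance is at most a constant times $\norm{L(X,Y)}$.

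The constant is the reciprocal of a singular value, so it can be estimated. Here is one consequence.

\begin{cor}\label{c0}
If a universal key $A$ has integer entries, then $\beta_A$ satisfies \eqref{eq:bilip} with $b_0/a_0\leq\big(2s_1(A)^2\big)^{nd}$.
\end{cor}

The paper is organized as follows. Section \ref{sec2} proves part (1) of Theorem \ref{t1}. Section \ref{sec3} proves parts (2.a), (2.b) and (2.c), as Theorems \ref{t3}, \ref{t4} and \ref{t5}, and ends with the proof of Corollary \ref{c0}. The proofs use only standard facts about polynomials and singular values. A reader interested only in the new argument needs Lemma \ref{l1}(i),(ii) and Theorem \ref{t4}.

\medskip
{\bf Notations}. We write $[D]=\{1,\dots,D\}$, and $A[J]$ for the submatrix of $A$ with columns indexed by $J$. Norms are Euclidean; in particular $\norm{(X,Y)}^2=\norm{X}^2+\norm{Y}^2$. The singular values of a linear map $L$ are $s_1(L)\geq s_2(L)\geq\cdots$. For $L\neq0$, the smallest \emph{nonzero} singular value is denoted by $s_+(L)$, so that
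\begin{equation}\label{eq:svd}
\norm{Lw}\geq s_+(L)\norm{w}\qquad\text{whenever }w\perp\ker L .
\end{equation}

\subsection{Prior Works}

The original proof of part (2.b), in \cite[Theorem 3.10]{BHS}, is by contradiction and has four steps. It localizes by compactness, linearizes with the help of stabilizer subgroups, studies a constrained ratio of quadratic forms, and finally constructs two inequivalent matrices with the same image. Balan and Tsoukanis \cite{BT}, and Balan, Tsoukanis and Wellershoff \cite{BTW}, extended the result to sorted coorbits of finite groups by a finer local analysis.

The simplest earlier proof known to us is due to Sverdlov, Davidson, Dym and Amir \cite[Lemma 3.4]{SDDA}; see also Amir and Dym \cite{AD}. Their lemma says that two nonnegative piecewise linear functions on a compact polytope are comparable if they have the same zeros. The deduction of part (2.b) is written out, in greater generality, by Tsoukanis \cite[Theorem 1.2]{Ts}. One passes to $\ell^1$ norms, subdivides a cube in the space of pairs into polytopes on which both distances are affine, applies the lemma, and extends the bound by homogeneity. A second proof in \cite{Ts} shows that the infimum defining the optimal lower constant is attained.

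Our proof needs no subdivision, no change of norm, no comparison lemma and no limiting argument. In exchange, it uses a special property of sorting, Lemma \ref{l1}(ii), and we do not claim the more general results of \cite{BT,BTW,SDDA,Ts}.

Its ingredients have precedents. The linear maps $L_\gamma$ of Section \ref{sec3} come from the proof of \cite[Theorem 3.13]{BHS}, where their ranges are used. Kernels of such maps characterize universal keys in \cite[Proposition 3.8]{BHS} and in Lester and S{\o}rensen \cite[Section 2]{LS}, and they occur inside the contradiction argument in \cite[Lemma 3.12]{BHS}. Inequality \eqref{eq:svd} is the elementary case, with equations only, of Hoffman's error bound \cite{Hof}. Fixing a sign pattern and then taking singular values is the usual approach to stability in real phase retrieval \cite{BCMN,BW}, which corresponds to $n=2$. The step we have not seen elsewhere is to project the pair $(X,Y)$ onto the kernel and read off the lower bound directly.

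The other parts of Theorem \ref{t1} already had short proofs, which we include to make the paper self-contained. For part (2.a), part (2.c) and the upper bound in part (2.b), the arguments are those of \cite{BHS}. The ideas behind the map $\alpha_2$ and the dimension reduction go back to Cahill, Contreras and Contreras-Hip \cite{CCC}. In part (1) we replace the full spark and pigeonhole argument of \cite{BHS} by the classical appeal to unique factorization, and we treat both maps with one identity. Universal keys with far fewer columns than in part (2.a) are now known \cite{DWTLB,LS}, and \cite{DWTLB} gives distortion estimates for particular families of keys.

\section{Algebraic Embeddings}\label{sec2}

To $X\in\Rnd$ associate the polynomial
\[
P_X(t,z_1,\dots,z_d)=\prod_{k=1}^n\big(t-X_{k,1}z_1-\cdots-X_{k,d}z_d\big).
\]
It is homogeneous of degree $n$ in $d+1$ variables, so it has $m=\binom{n+d}{d}$ coefficients. The coefficient of $t^n$ is $1$; let $\alpha_0(X)\in\R^{m-1}$ list the others. Then $\alpha_0$ is an invariant polynomial map with $\alpha_0(0)=0$. Let $L_0$ be its Lipschitz constant on the closed unit ball. Writing $X=rU$ with $r=\norm{X}$ and $\norm{U}=1$, define the two invariant maps of \cite{BHS}:
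\begin{equation}\label{eq:alpha}
\alpha_1(X)=\big(\alpha_0(\min(r,1)\,U),\,r\big),\qquad
\alpha_2(X)=\big(r\,\alpha_0(U),\,r\big).
\end{equation}
At $X=0$ both maps vanish, for any choice of $U$.

\begin{thm}\label{t2}
The maps $\hat\alpha_1,\hat\alpha_2:\hRnd\to\R^m$ are injective and Lipschitz, with constants $\sqrt{1+L_0^2}$ and $\sqrt{1+2L_0^2}$ respectively.
\end{thm}

\begin{proof}
The factors of $P_X$ have degree one, hence are irreducible, and each is normalized to have coefficient $1$ on $t$. By unique factorization in $\R[t,z_1,\dots,z_d]$, the polynomial $P_X$ determines them up to order. Thus $\hat\alpha_0$ is injective.

Suppose $\alpha_i(X)=\alpha_i(Y)$. The last coordinate gives $\norm{X}=\norm{Y}$. Either $X=Y=0$, or the other coordinates give $\alpha_0(cX)=\alpha_0(cY)$ for some $c>0$. In both cases $X\sim Y$.

For the Lipschitz bounds let $X=rU$ and $Y=sV$, with $\norm{U}=\norm{V}=1$ and, by symmetry, $0\leq r\leq s$. Expanding the squares gives
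\begin{equation}\label{eq:polar}
\norm{X-Y}^2=(s-r)^2+rs\,\norm{U-V}^2 .
\end{equation}
Neither term on the right increases when $r,s$ are replaced by $\min(r,1),\min(s,1)$. So the first components of $\alpha_1(X)$ and $\alpha_1(Y)$ differ by at most $L_0\norm{X-Y}$. For $\alpha_2$, we use $\norm{\alpha_0(V)}\leq L_0$, then $r^2\leq rs$ and \eqref{eq:polar}:
\[
\norm{r\alpha_0(U)-s\alpha_0(V)}\leq L_0\big(r\norm{U-V}+(s-r)\big)\leq\sqrt2\,L_0\norm{X-Y}.
\]
For both maps, the last coordinates differ by $s-r\leq\norm{X-Y}$. This gives the stated constants with respect to $\norm{X-Y}$. Finally, replace $Y$ by $\Pi Y$ and minimize over $\Pi\in\Sn$.
\end{proof}

\section{Sorting based Embedding}\label{sec3}

Fix a key $A=[a_1|\cdots|a_D]$. Each $\gamma=(P_1,\dots,P_D,Q_1,\dots,Q_D)\in\Sn^{2D}$ defines a linear map $L_\gamma:\Rnd\times\Rnd\to\R^{n\times D}$,
\[
L_\gamma(X,Y)=\big[\,P_1Xa_1-Q_1Ya_1\,\big|\cdots\big|\,P_DXa_D-Q_DYa_D\,\big].
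\]

\begin{lem}\label{l1}
Let $X,Y\in\Rnd$.
\begin{enumerate}
\item[(i)] There is $\gamma\in\Sn^{2D}$ such that $\beta_A(X)-\beta_A(Y)=L_\gamma(X,Y)$.
\item[(ii)] If $L_\gamma(X,Y)=0$ for some $\gamma\in\Sn^{2D}$, then $\beta_A(X)=\beta_A(Y)$.
\item[(iii)] $\norm{\beta_A(X)-\beta_A(Y)}\leq s_1(A)\,\dd(X,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P_k$ sort $Xa_k$, and let $Q_k$ sort $Ya_k$.

(ii) For each $k$, the vectors $Xa_k$ and $Ya_k$ are permutations of each other, so they agree after sorting.

(iii) We recall why $\norm{\srt u-\srt v}\leq\norm{u-v}$ for $u,v\in\R^n$. Permuting both vectors together, assume that $u=\srt u$. If $i<j$ and $v_i<v_j$, exchanging $v_i$ and $v_j$ lowers $\norm{u-v}^2$ by $2(u_i-u_j)(v_j-v_i)\geq0$, and finitely many such exchanges sort $v$. Applying this inequality to each column gives, for every $\Pi\in\Sn$,
\[
\norm{\beta_A(X)-\beta_A(Y)}=\norm{\beta_A(X)-\beta_A(\Pi Y)}\leq\norm{(X-\Pi Y)A}\leq s_1(A)\norm{X-\Pi Y}.\qedhere
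\]
\end{proof}

\subsection{Construction of universal keys}

Full spark keys exist for every $D\geq d$. For example, take the Vandermonde columns $a_k=(1,k,\dots,k^{d-1})^T$.

\begin{thm}\label{t3}
Let $D=1+(d-1)n!$ and let $A$ be full spark. Then $\beta_A$ satisfies \eqref{eq:bilip} with $a_0=\min_{|J|=d}s_d(A[J])>0$ and $b_0=s_1(A)$. In particular, $A$ is universal.
\end{thm}

\begin{proof}
The upper bound is Lemma \ref{l1}(iii). Given $X,Y$, choose $\gamma$ as in Lemma \ref{l1}(i). Since $D>(d-1)n!$, there is a set $J$ of $d$ indices $k$ on which $P_k^{-1}Q_k$ takes a single value $\Pi$. For $k\in J$, column $k$ of $L_\gamma(X,Y)$ has norm $\norm{(X-\Pi Y)a_k}$. Keeping only these columns,
\[
\norm{\beta_A(X)-\beta_A(Y)}\geq\norm{(X-\Pi Y)A[J]}\geq s_d(A[J])\,\dd(X,Y).\qedhere
\]
\end{proof}

\subsection{Bi-Lipschitz properties of universal keys}

A universal key is nonzero, so every $L_\gamma$ is nonzero. Since there are finitely many $\gamma$,
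\[
\sigma(A):=\min_{\gamma\in\Sn^{2D}}s_+(L_\gamma)>0 .
\]

\begin{thm}\label{t4}
If $A$ is universal, then $\beta_A$ satisfies \eqref{eq:bilip} with $a_0=\sigma(A)/\sqrt2$ and $b_0=s_1(A)$.
\end{thm}

\begin{proof}
The upper bound is Lemma \ref{l1}(iii). Given $X,Y$, choose $\gamma$ as in Lemma \ref{l1}(i), and decompose
\[
(X,Y)=(X_0,Y_0)+(U,V),\qquad (X_0,Y_0)\in\ker L_\gamma,\qquad (U,V)\perp\ker L_\gamma .
\]
By Lemma \ref{l1}(ii), $\beta_A(X_0)=\beta_A(Y_0)$. As $A$ is universal, $X_0=\Pi Y_0$ for some $\Pi\in\Sn$. Hence, by the triangle inequality and \eqref{eq:svd},
\[
\dd(X,Y)\leq\norm{X-\Pi Y}=\norm{U-\Pi V}\leq\sqrt2\,\norm{(U,V)}\leq\frac{\sqrt2}{\sigma(A)}\,\norm{L_\gamma(U,V)} .
\]
Since $L_\gamma(U,V)=L_\gamma(X,Y)=\beta_A(X)-\beta_A(Y)$, this is the lower bound.
\end{proof}

\begin{rmk}
The permutations in $\gamma$ were chosen to sort the columns of $XA$ and $YA$, and they need not sort those of $X_0A$ and $Y_0A$. This does no harm, because Lemma \ref{l1}(ii) holds for every $\gamma$. It is the reason we never have to consider the regions on which $\beta_A$ is linear.
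\end{rmk}

\subsection{Dimension Reduction}

We identify $\R^{n\times D}$ with $\R^{nD}$, and linear maps $B:\R^{n\times D}\to\R^m$ with $m\times nD$ matrices.

\begin{thm}\label{t5}
Let $A$ be universal and let $m\geq2nd$. There is a nonzero polynomial $p$ in the entries of $B$ with the following property. If $p(B)\neq0$, then $B$ has full rank, $B$ is bi-Lipschitz on the range of $\beta_A$, and $B\circ\hat\beta_A$ is bi-Lipschitz. In particular, these conclusions hold for almost every $B$.
\end{thm}

\begin{proof}
Let $F_\gamma$ be the range of $L_\gamma$, and let the columns of $W_\gamma$ be a basis of $F_\gamma$. The polynomial $p_\gamma(B)=\det(W_\gamma^TB^TBW_\gamma)$ is nonzero at $B$ exactly when $B$ is injective on $F_\gamma$. Such $B$ exist, because $\dim F_\gamma\leq2nd\leq m$. Let $p$ be the product of all the $p_\gamma$ and of one maximal minor of $B$. This is a nonzero polynomial, so its zero set has Lebesgue measure zero.

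If $p(B)\neq0$, then $B$ has full rank and is injective on each of the finitely many subspaces $F_\gamma$. Hence there is $c>0$ such that
\[
c\norm{Z}\leq\norm{BZ}\leq s_1(B)\norm{Z}\qquad\text{for all }Z\in\textstyle\bigcup_\gamma F_\gamma .
\]
By Lemma \ref{l1}(i), this applies to $Z=\beta_A(X)-\beta_A(Y)$ for all $X,Y$. So $B$ is bi-Lipschitz on the range of $\beta_A$, and Theorem \ref{t4} shows that $B\circ\hat\beta_A$ is bi-Lipschitz.
\end{proof}

Taking a key from Theorem \ref{t3} and $m=2nd$ yields a bi-Lipschitz embedding of $\hRnd$ into $\R^{2nd}$. This completes the proof of Theorem \ref{t1}.

\subsection{Proof of Corollary \ref{c0}}

Put $\lambda=2s_1(A)^2$. Since $A$ is a nonzero integer matrix, $\lambda\geq1$. We have
\[
\norm{L_\gamma(X,Y)}\leq\norm{XA}+\norm{YA}\leq\sqrt\lambda\,\norm{(X,Y)},
\]
so every eigenvalue of $L_\gamma^TL_\gamma$ lies in $[0,\lambda]$. In the standard basis, $L_\gamma^TL_\gamma$ is an integer matrix of size $2nd$. The product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, so this product is at least $1$. Hence $s_+(L_\gamma)^2\geq\lambda^{1-2nd}$ for every $\gamma$. Theorem \ref{t4} now gives $b_0/a_0=\sqrt\lambda/\sigma(A)\leq\lambda^{nd}$. \qed

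\end{document}
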